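\documentclass[oneside,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Sharp lacunarity conditions for the transference of $L^p$ norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(n_j)$ be positive integers with $n_{j+1}/n_j\geq 3$. We compare the $L^p$ norm of a polynomial with frequencies $\sum\e_jn_j$, $\e_j\in\{-1,0,1\}$, with the norm obtained when the variables $n_jx$ are made independent. For $p\geq1$ these norms are known to be equivalent under Schneider's condition $\sum(n_j/n_{j+1})^2<\infty$. We show that the right condition is $\sum(n_j/n_{j+1})^{p+1}<\infty$. It is sufficient for all $0<p<\infty$, even for coefficients in the Schatten class $S_p$, and it is optimal unless $p$ is an even integer. For coefficients in arbitrary normed spaces and nondecreasing ratios, Schneider's condition is necessary. We also find the optimal order of smoothing under which the comparison extends to all sequences with ratios at least $q$. The main tool is a bound for the Fourier coefficients of $\tr|F|^p$, for a matrix trigonometric polynomial $F$, which is independent of the size of the matrices.
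\end{abstract}

\maketitle

{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} Primary: 42A55; Secondary: 42A05, 42A61, 47B10.

\noindent {\em Key words.} Lacunary sequences, Riesz products, transference, Marcinkiewicz--Zygmund inequalities, Schatten classes.}

\section{Introduction}

We write $\T=\R/2\pi\Z$ and use the letter $m$ for the Haar probability measure on $\T$ and on its powers. Throughout, $(n_j)_{j\geq1}$ is a sequence of positive integers such that
\[
q_j:=n_{j+1}/n_j\geq3,\qquad j=1,2,\ldots.
\]
Given vectors $v_\e$ in a complex quasi-normed space $E$, indexed by $\e\in\{-1,0,1\}^N$, put
\[
\widetilde P(y)=\sum_\e v_\e e^{i\e\cdot y}\quad(y\in\T^N),\qquad P(x)=\widetilde P(n_1x,\ldots,n_Nx)\quad(x\in\T).
\]
Thus $P$ is the general polynomial whose spectrum lies in that of the Riesz product $\prod_{j\leq N}(1+\cos(n_jx))$, and $\widetilde P$ is its model in independent variables. For $0<p\leq\infty$ let $K_{p,N}(E)$ be the least $K$ such that
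\begin{equation}\label{eq:transf}
K^{-1}\|\widetilde P\|_{L^p(\T^N,E)}\leq\|P\|_{L^p(\T,E)}\leq K\|\widetilde P\|_{L^p(\T^N,E)}
\end{equation}
for all choices of coefficients, and let $K_p(E)=\sup_NK_{p,N}(E)$. When $K_p(E)$ is finite, moment inequalities for such polynomials in independent variables pass to the circle, and conversely. This principle has been applied to Fourier multipliers \cite{Woj}, to weighted sums of Riesz products \cite{La,BLNT} and to Ornstein's non-inequality \cite{KW2}.

Meyer \cite{Mey} introduced the principle under the assumption $\sum q_j^{-1}<\infty$. The best sufficient condition known for general $p$ is Schneider's condition \cite{Sch},
\begin{equation}\label{eq:schn}
\sum_jq_j^{-2}<\infty;
\end{equation}
see \cite[Chapter VIII]{Meyer} and D\'echamps \cite{De}. Bonami, Lata{\l}a, Nayar and Tkocz \cite[Proposition 4]{BLNT} gave a complete proof that \eqref{eq:schn} implies $K_p(E)<\infty$ for all $1\leq p\leq\infty$ and all normed spaces $E$. They also took up the question of what survives without \eqref{eq:schn}. For even $p$ and scalar coefficients, $q_j\geq p+1$ is enough, by Plancherel's formula \cite{Bo}. In contrast, by \cite[Lemma 8]{BLNT}, a given constant lower bound on the ratios is insufficient for all $p>1$ outside a discrete set.

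Our main result locates the threshold for every $p$. For an operator $A$ on $\ell^2$, or a matrix, let $|A|_p=(\tr(A^*A)^{p/2})^{1/p}$, and let $S_p$ be the corresponding Schatten class. It contains $\C$, $\ell^2$ and $\ell^p$ isometrically. The symbols $c_p,C_p$ stand for positive constants which depend on $p$ only and may change from line to line.

\begin{thm}\label{thm:main}
Let $0<p<\infty$. For every sequence $(n_j)$ and every $N$,
\begin{equation}\label{eq:upper}
\log K_{p,N}(S_p)\leq C_p\sum_{j<N}q_j^{-p-1}.
\end{equation}
If $p$ is not an even integer and the ratios $q_j$ are integers, then also
\begin{equation}\label{eq:lower}
\log K_{p,N}(\C)\geq c_p\sum_{j<N}q_j^{-p-1}.
\end{equation}
\end{thm}

In particular, let $p$ be other than an even integer and let $r_j\geq3$ be real numbers. Then $K_p(\C)$ is finite for all sequences with $q_j\geq r_j$ if and only if $\sum r_j^{-p-1}<\infty$. So for scalars Schneider's condition is sharp at $p=1$, stronger than needed for every $1<p<\infty$, and insufficient for $p<1$. Meyer's original condition is the limiting case $p\to0$.

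If the ratios are only bounded from below, there is a substitute for \eqref{eq:transf}. Let $T_\rho$ be the operator which multiplies $v_\e$ by $\rho^{|\e_1|+\cdots+|\e_N|}$. Convolution with Riesz products, as in \cite{Bo} and \cite[Section 3]{BLNT}, bounds $T_{1/2}\widetilde P$ in terms of $P$. With better positive kernels that argument reaches $1-\rho\asymp q^{-2}$ when $q_j\geq q$ (see Lemma \ref{lem:fejer}). Here too the true exponent is $p+1$.

\begin{thm}\label{thm:noise}
Let $1\leq p<\infty$ and $q_j\geq q\geq3$ for all $j$. With $\rho=\exp(-C_pq^{-p-1})$ we have, for all $N$ and all scalar coefficients,
\begin{equation}\label{eq:noise}
\|T_\rho\widetilde P\|_p\leq\|P\|_p\quad\text{and}\quad\|T_\rho P\|_p\leq\|\widetilde P\|_p.
\end{equation}
If $p$ is not an even integer, $q$ is an integer and $n_j=q^j$, then the validity of either inequality with some $\rho\in[0,1]$ forces $1-\rho\geq c_pq^{-p-1}$.
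\end{thm}

For instance, if every $\e$ occurring in $P$ has exactly $D$ nonzero entries, then \eqref{eq:transf} holds with $K=\exp(C_pD/q^{p+1})$, however large $N$ is.

The next result gives necessary conditions without any arithmetic assumption.

\begin{thm}\label{thm:nec}
\begin{enumerate}
\item[(i)] If $K_p(\C)<\infty$ for some $0<p<\infty$ which is not an even integer, then $n_N^{1/N}\to\infty$.
\item[(ii)] If $K_\infty(\C)<\infty$, or if $K_p(c_0)<\infty$ for some $p>0$, then $\sum_Nn_N^{-2/N}<\infty$. If moreover $(q_j)$ is nondecreasing, then \eqref{eq:schn} holds.
\end{enumerate}
\end{thm}

Hence, for nondecreasing ratios and $p\geq1$, Schneider's condition is equivalent to transference with coefficients in every normed space. The exponent $p+1$ reflects the geometry of $S_p$. For example, if $q_j=\lceil j^\alpha\rceil+2$ with $0<\alpha\leq1/2$, then $K_p(S_p)$ is finite for all $p\in(1/\alpha-1,\infty)$, while $K_p(c_0)$ is never finite.

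The upper bound in Theorem \ref{thm:main} rests on the following inequality.

\begin{thm}\label{thm:fourier}
Let $0<p<\infty$ and let $F$ be a trigonometric polynomial of degree at most $d$ with coefficients in $S_p$. For every integer $M>pd$,
\[
\Big|\int_\T|F(x)|_p^p\,e^{iMx}\dd m\Big|\leq6\cdot2^p\,\Gamma(p+1)\Big|\sin\frac{\pi p}2\Big|\Big(\frac d{M-pd}\Big)^{p+1}\int_\T|F|_p^p\dd m.
\]
\end{thm}

The example $F(x)=1-e^{idx}$ shows that the exponent $p+1$ is optimal. Theorem \ref{thm:fourier} gives a Marcinkiewicz--Zygmund inequality on $M$ equally spaced points with relative error $C_p(d/M)^{p+1}$. The usual argument through Bernstein's inequality, used for transference in \cite{KW1}, gives only $d/M$. Note that $|F|_p^p$ may have arbitrarily many singularities when $d$ is fixed and the matrices are large. For Hermitian linear pencils, dimension-free information on such functions is provided by a theorem of Hein\"avaara \cite{He}, which we do not use.

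We do not characterize the individual sequences with $K_p(\C)<\infty$. Remark \ref{rem:degrees} shows that their arithmetic matters. We leave open whether $\sum q_j^{-p-1}<\infty$ is necessary for all sequences with nondecreasing ratios, when $p$ is not even.

Section \ref{sec:aux} contains the proof of Theorem \ref{thm:fourier}. We deduce \eqref{eq:upper} in Section \ref{sec:upper}. The bound \eqref{eq:lower} and Theorem \ref{thm:nec} are proved in Section \ref{sec:lower}, and Theorem \ref{thm:noise} in Section \ref{sec:noise}.

\section{General results on trigonometric polynomials}\label{sec:aux}

In this section $F(z)=\sum_{|k|\leq d}A_ke^{ikz}$ has square matrix coefficients, $d\geq1$, and $A_k=0$ for $|k|>d$. We write $\|F\|_p^p=\int_\T|F|_p^p\dd m$. For $t>0$ the trigonometric polynomial
\[
\Delta_t(z)=\det\big(F(\bar z)^*F(z)+t^2\big)
\]
is positive on $\R$. Let $\mathcal Z_t$ be the collection of its zeros in $\C/2\pi\Z$ with $\Im z>0$, repeated according to multiplicity, and put
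\[
\nu_F(y)=p\int_0^\infty\#\{z\in\mathcal Z_t:\ \Im z\leq y\}\,t^{p-1}\dd t,\qquad y>0.
\]
We first show that these zeros control the Fourier coefficients of $|F|_p^p$. The proof uses the classical representation of a power as an integral of logarithms.

\begin{lem}\label{lem:zeros}
For $p>0$ and every integer $M>pd$,
\[
\Big|\int_\T|F(x)|_p^p\,e^{iMx}\dd m\Big|\leq\frac{|\sin(\pi p/2)|}\pi\int_0^\infty\nu_F(y)e^{-My}\dd y.
\]
\end{lem}

\begin{proof}
For even $p$ the left hand side vanishes. Otherwise let $r=\lfloor p/2\rfloor$ and
\[
\ell(u)=\int_0^u\frac{(-v)^r}{1+v}\dd v,\qquad u\geq0.
\]
This function has constant sign and differs from $\log(1+u)$ by a polynomial of degree at most $r$. A substitution and an integration by parts give, for $\lambda\geq0$,
\[
p\int_0^\infty\ell(\lambda/t^2)t^{p-1}\dd t=\lambda^{p/2}\int_0^\infty\frac{(-1)^ru^{r-p/2}}{1+u}\dd u=\frac{\pi\lambda^{p/2}}{\sin(\pi p/2)}.
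\]
We apply this to the eigenvalues of $F(x)^*F(x)$. The function $\tr\ell(F^*F/t^2)$ differs from $\log\Delta_t$ by a trigonometric polynomial of degree at most $2dr<M$. By Fubini's theorem,
\[
\int_\T|F|_p^p\,e^{iMx}\dd m=\frac{p\sin(\pi p/2)}\pi\int_0^\infty\Big(\int_\T e^{iMx}\log\Delta_t(x)\dd m\Big)t^{p-1}\dd t.
\]
By the Fej\'er--Riesz factorization, $\Delta_t(x)$ is a constant multiple of $\prod_{z\in\mathcal Z_t}|1-e^{i(z-x)}|^2$. So the inner integral equals $-\frac1M\sum_{z\in\mathcal Z_t}e^{iMz}$. It remains to note that $\frac1M|e^{iMz}|=\int_{\Im z}^\infty e^{-My}\dd y$.
\end{proof}

We count the zeros by means of a quadratic form, in the spirit of the Hermite and Schur--Cohn methods. The form is given by the block matrix
\[
H=(A_{l-j})_{0\leq j<d,\ -d\leq l<0}.
\]
Let $s_1\geq s_2\geq\cdots$ be its singular values, completed by zeros, and let $\sigma_k=(s_1\cdots s_k)^{1/k}$.

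\begin{lem}\label{lem:count}
Suppose that $F$ is Hermitian on $\R$ and that $t,y>0$. If $\det(F(z)-it)$ has exactly $k\geq1$ zeros in $\C/2\pi\Z$ with $0<\Im z\leq y$, counted with multiplicity, then
\[
t\leq2\sinh(dy)\,\sigma_k.
\]
\end{lem}

\begin{proof}
Consider the vector valued sequences $(\phi(j))_{j\in\Z}$ which solve
\begin{equation}\label{eq:rec}
\sum_lA_{l-j}\phi(l)=it\phi(j),\qquad j\in\Z.
\end{equation}
They form a finite dimensional space, on which the shift $\tau\phi(j)=\phi(j+1)$ acts invertibly. The eigenvalues of $\tau$, with their algebraic multiplicities, are the numbers $e^{iz}$ with $\det(F(z)-it)=0$. Indeed, this is clear for a scalar recurrence, and the Smith normal form of $\sum_l A_lw^l-it$ over $\C[w,w^{-1}]$ reduces the general case to the scalar one.

Let $V$ be the sum of the generalized eigenspaces for the eigenvalues with modulus in $[e^{-y},1)$. Then $\dim V=k$, and the elements of $V$ decay exponentially as $j\to+\infty$. On $V$ the operator $\tau^{-1}$ is a polynomial in $\tau$, so an element of $V$ which vanishes for $j\geq0$ vanishes identically. Thus $\|\phi\|^2=\sum_{j\geq0}|\phi(j)|^2$ defines a Hilbert norm on $V$. Let
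\[
Y=\tau^d|_V,\qquad J\phi=(\phi(0),\ldots,\phi(d-1)),
\]
so that $J^*J=I-Y^*Y$ and $JY^{-1}\phi=(\phi(-d),\ldots,\phi(-1))$.

Take the scalar product of \eqref{eq:rec} with $\phi(j)$ and sum over $j\geq0$. Since $A_{-l}=A_l^*$, the terms with $l\geq0$ have a real sum. Therefore
\[
t\|\phi\|^2=\Im\langle HJY^{-1}\phi,J\phi\rangle,\qquad\phi\in V.
\]
So every eigenvalue of $J^*HJY^{-1}$ has imaginary part $t$. In particular $J$ is injective, and $J=J_0(J^*J)^{1/2}$ with an isometry $J_0$. As $|\det(J_0^*HJ_0)|\leq\sigma_k^k$, we get
\[
t^k\leq|\det(J^*HJY^{-1})|\leq\sigma_k^k\,\frac{\det(I-Y^*Y)}{|\det Y|}.
\]
Put $\lambda=|\det Y|^{1/k}\geq e^{-dy}$. The inequality between the arithmetic and geometric means, used twice, gives
\[
\det(I-Y^*Y)^{1/k}\leq1-\tfrac1k\tr(Y^*Y)\leq1-\lambda^2.
\]
Hence $t\leq(\lambda^{-1}-\lambda)\sigma_k\leq2\sinh(dy)\sigma_k$.
\end{proof}

Up to the order of its columns, $H$ is a block Hankel matrix. The next lemma is an elementary case of Peller's estimates for such matrices, see \cite[Chapter 6]{Pe}.

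\begin{lem}\label{lem:hankel}
For every $p>0$ we have $|H|_p^p\leq3d\,\|F\|_p^p$.
\end{lem}

\begin{proof}
Fix $x\in\T$ and let $\sum_kA_ke^{ikx}\tau^k$ act on sequences of period $3d$. The discrete Fourier transform identifies this operator with the direct sum of the matrices $F(x+2\pi r/(3d))$, $0\leq r<3d$. Its blocks in rows $0\leq j<d$ and columns $-d\leq l<0$ are $A_{l-j}e^{i(l-j)x}$. They form a submatrix with the same singular values as $H$. Passing to a submatrix does not increase singular values, so
\[
|H|_p^p\leq\sum_{r=0}^{3d-1}\Big|F\Big(x+\frac{2\pi r}{3d}\Big)\Big|_p^p.
\]
Now integrate in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
By approximation we may assume that the coefficients are finite matrices. Replacing $F$ by $\left(\begin{smallmatrix}0&F\\F^*&0\end{smallmatrix}\right)$ doubles $|F|_p^p$, so we may also assume that $F$ is Hermitian on $\R$. Then $\Delta_t=\det(F-it)\det(F+it)$. The sequence $(\sigma_k)$ is nonincreasing, so Lemma \ref{lem:count}, applied to $F$ and to $-F$, gives
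\[
\#\{z\in\mathcal Z_t:\ \Im z\leq y\}\leq2\,\#\{k:\ t\leq2\sinh(dy)\sigma_k\}.
\]
Recall Carleman's inequality: $\sum_k(a_1\cdots a_k)^{1/k}\leq e\sum_ka_k$ for $a_k\geq0$. Together with Lemma \ref{lem:hankel} and the bound $\sinh u\leq ue^u$, it yields
\[
\nu_F(y)\leq2\big(2\sinh(dy)\big)^p\sum_k\sigma_k^p\leq6e\,d\,(2dy)^pe^{pdy}\|F\|_p^p.
\]
Insert this in Lemma \ref{lem:zeros} and use $e<\pi$.
\end{proof}

For a continuous real function $h$ on $\T$ and $u\in\T$, let $\Av_{M,u}h$ be the average of $h$ over the $M$ solutions of $Mx=u$. Its Fourier series as a function of $u$ is $\sum_l\widehat h(lM)e^{ilu}$, whence
\begin{equation}\label{eq:alias}
\Big|\Av_{M,u}h-\int_\T h\dd m\Big|\leq2\sum_{l\geq1}|\widehat h(lM)|.
\end{equation}
Theorem \ref{thm:fourier} therefore has the following consequence.

\begin{cor}\label{cor:MZ}
Let $p>0$ and let $F$ be an $S_p$-valued trigonometric polynomial of degree at most $d$. For $M\geq2pd$ and $u\in\T$,
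\[
\big|\Av_{M,u}|F|_p^p-\|F\|_p^p\big|\leq C_p(d/M)^{p+1}\|F\|_p^p.
\]
\end{cor}

\section{Proof of the upper bound}\label{sec:upper}

As in \cite{Meyer,KW1,BLNT}, we free the variables one at a time. Write $Q=\widetilde P$ and, for $1\leq j\leq N$, put
\[
\|Q\|_{(j)}^p=\int|Q(n_1x,\ldots,n_jx,y_{j+1},\ldots,y_N)|_p^p\dd m(x)\dd m(y).
\]
Then $\|Q\|_{(1)}=\|\widetilde P\|_p$ and $\|Q\|_{(N)}=\|P\|_p$. We also set $\|Q\|_{(0)}=\|\widetilde P\|_p$.

For $1\leq j<N$ and fixed $y=(y_{j+1},\ldots,y_N)$, the polynomial $F_y(x)=Q(n_1x,\ldots,n_jx,y)$ has degree at most $n_1+\cdots+n_j\leq\frac32n_j$, and
\begin{equation}\label{eq:step}
\|Q\|_{(j)}^p=\int\|F_y\|_p^p\dd m(y),\qquad\|Q\|_{(j+1)}^p=\int\Av_{n_{j+1},y_{j+1}}|F_y|_p^p\dd m(y).
\end{equation}
Apply Corollary \ref{cor:MZ} with $d=2n_j$ and $M=n_{j+1}$. We find $d_p\geq6$, depending only on $p$, such that for $Q\neq0$,
\begin{equation}\label{eq:large}
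\Big|\log\frac{\|Q\|_{(j+1)}}{\|Q\|_{(j)}}\Big|\leq C_pq_j^{-p-1}\qquad\text{whenever }q_j\geq d_p.
\end{equation}
The smaller ratios are treated in blocks, where a crude estimate suffices.

\begin{lem}\label{lem:block}
Let $1\leq a<b\leq N$, and suppose that $a=1$ or $q_{a-1}\geq6$. Then for $Q\neq0$,
\[
\Big|\log\frac{\|Q\|_{(b)}}{\|Q\|_{(a-1)}}\Big|\leq C_p\log\frac{n_b}{n_a}.
\]
\end{lem}

\begin{proof}
After fixing $y_{b+1},\ldots,y_N$, we have to compare the norms of
\[
G_1(x,y_a,\ldots,y_b)=\sum_\e F_\e(x)e^{i\e\cdot y}\quad\text{and}\quad G_2(x)=\sum_\e F_\e(x)e^{i\lambda_\e x}.
\]
Here $\e=(\e_a,\ldots,\e_b)$ takes $3^{b-a+1}\leq(n_b/n_a)^2$ values, $\lambda_\e=\sum_{j=a}^b\e_jn_j$, and $\deg F_\e\leq n_a/4$. Since $q_j\geq3$, the integers $\lambda_\e$ are at mutual distance at least $n_a$. We show that both norms are comparable with $\max_\e\|F_\e\|_p$ up to a factor $(n_b/n_a)^{C_p}$.

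Let $\theta=\min(1,p)$. The functional $\|\cdot\|_p^\theta$ is subadditive, which gives the upper bounds for $G_1$ and $G_2$. Averaging over cube roots of unity writes $F_\e(x)e^{i\e\cdot y}$ as a combination of $3^{b-a+1}$ translates of $G_1$, with coefficients of modulus at most one. This gives the lower bound for $G_1$.

Finally, fix a smooth $\chi$ supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Let $W(x)=\sum_k\chi((k-\lambda_\e)/n_a)e^{ikx}$. By Poisson summation, $|W(x)|\leq C_pn_a(1+n_a|x|)^{-2/\theta}$ for $|x|\leq\pi$. Both $W$ and $G_2$ have degree at most $2n_b$, so with $L=5n_b$,
\[
F_\e(x)e^{i\lambda_\e x}=G_2*W(x)=\frac1L\sum_{l\bmod L}W(2\pi l/L)\,G_2(x-2\pi l/L).
\]
Hence $\|F_\e\|_p^\theta\leq C_p\sum_{l\in\Z}(1+n_a|l|/L)^{-2}\|G_2\|_p^\theta\leq C_p(n_b/n_a)\|G_2\|_p^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (upper bound)]
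Consider the maximal intervals $\{a,\ldots,b-1\}$ of indices $j<N$ with $q_j<d_p$. Lemma \ref{lem:block} applies to each of them, and
\[
\log(n_b/n_a)\leq(b-a)\log d_p\leq C_p\sum_{j=a}^{b-1}q_j^{-p-1}.
\]
The lemma accounts for the steps from $\|Q\|_{(j)}$ to $\|Q\|_{(j+1)}$ with $a-1\leq j<b$. These sets of steps are disjoint for different intervals. All the remaining steps with $j\geq1$ are covered by \eqref{eq:large}. Adding the estimates gives \eqref{eq:upper}.
\end{proof}

\begin{remark}\label{rem:degrees}
The proof of \eqref{eq:large} allows $Q$ to have any degree $a_j$ in $y_j$. If all the numbers $\kappa_j=(a_1n_1+\cdots+a_jn_j)/n_{j+1}$ are at most a suitable $c_p$, it gives \eqref{eq:transf} with $\log K\leq C_p\sum\kappa_j^{p+1}$. For $p=1$ this setting was studied in \cite{KW1}, under the assumption $\sum a_ja_{j+1}n_j/n_{j+1}<\infty$.

As an example, take integers $u_j$ growing sufficiently fast and let $n_{2k-1}=u_{2k}$, $n_{2k}=3u_{2k}+u_{2k-1}$. The measure preserving substitution $y_{2k-1}=w_{2k}$, $y_{2k}=3w_{2k}+w_{2k-1}$ turns $\widetilde P$ into a polynomial of degree at most $4$ in each $w_j$. The bound above, applied to $(u_j)$, shows that $K_p(S_p)<\infty$ for $(n_j)$, although $q_{2k-1}\to3$. So the arithmetic assumption in \eqref{eq:lower} cannot simply be dropped.
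\end{remark}

\section{Lower bounds}\label{sec:lower}

For $a\geq1$ we use the classical formula
\[
\gamma_a:=\frac{\big|\int_\T|1-e^{iu}|^pe^{iau}\dd m\big|}{\int_\T|1-e^{iu}|^p\dd m}=\prod_{r=1}^a\frac{|r-1-p/2|}{r+p/2}.
\]
If $p$ is not an even integer, it shows that $c_pa^{-p-1}\leq\gamma_a\leq1$. By a \emph{relation} we mean a nonzero $k\in\Z^N$ with $\sum k_jn_j=0$. We attach to it the set $A(k)=\{|k_j|:\ k_j\neq0\}$ and the weight $\omega(k)=\prod_{a\in A(k)}\gamma_a$.

\begin{lem}\label{lem:rel}
Let $k^1,\ldots,k^B$ be relations with disjoint supports. There are scalar polynomials $P_+$ and $P_-$ with $\|\widetilde P_\pm\|_p=1$ such that
\[
\|P_+\|_p^p\geq\prod_b\big(1+\omega(k^b)\big),\qquad\|P_-\|_p^p\leq\prod_b\big(1-\omega(k^b)\big).
\]
\end{lem}

\begin{proof}
Consider first one relation $k$. The variables $u_a=\sum_{j:\,|k_j|=a}\operatorname{sgn}(k_j)y_j$, $a\in A(k)$, are independent and uniform on $\T$, and $k\cdot y=\sum_aau_a$. Let $Q_k$ be the polynomial $\prod_a(1-e^{iu_a})$, normalized in $L^p(\T^N)$. The Fourier coefficient of $|Q_k|^p$ at $k$ has modulus $\omega(k)$.

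Let $G_k=\{y\in\T^N:\ k\cdot y=0\}$ and let $h(\psi)$ be the mean of $|Q_k|^p$ over $\psi+G_k$. Then $\int h\dd m=1$ and $|\widehat h(k)|=\omega(k)$. The Fourier coefficients of the nonnegative functions $\max h-h$ and $h-\min h$ are bounded by their means. Hence $\max h\geq1+\omega(k)$ and $\min h\leq1-\omega(k)$.

For each $k^b$ choose a point $\psi^b$ where the corresponding $h$ is maximal, and let $Q(y)=\prod_bQ_{k^b}(y+\psi^b)$. The supports are disjoint, so $Q$ has degree at most one in each variable, $\|Q\|_p=1$, and the mean of $|Q|^p$ over $G=\bigcap_bG_{k^b}$ is at least $\prod_b(1+\omega(k^b))$. The group $G$ contains the circle $\{(n_1x,\ldots,n_Nx):\ x\in\T\}$. So the mean of $|Q|^p$ over some coset of this circle is at least as large, and a translate of $Q$ can serve as $\widetilde P_+$. Using minima instead of maxima we obtain $\widetilde P_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (lower bound)]
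The identity $q_jn_j-n_{j+1}=0$ is a relation of weight $\gamma_1\gamma_{q_j}\geq c_pq_j^{-p-1}$. Apply Lemma \ref{lem:rel} to these relations with even $j<N$, then to those with odd $j<N$, and keep the better bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
(i) Suppose that $n_N\leq A^N$ for infinitely many $N$, and let $L=\lceil A^2\rceil$. For such $N$ the sums $\sum_{N/2<j\leq N}k_jn_j$ with $0\leq k_j\leq L$ take at most $1+2LA^N$ values. If $N$ is large, this is less than $(L+1)^{N/2}$, so two of the sums coincide. We get a relation supported in $(N/2,N]$ whose weight is at least $\gamma_1\cdots\gamma_L>0$. Infinitely many of these relations have disjoint supports, so $K_p(\C)=\infty$ by Lemma \ref{lem:rel}.

(ii) Let $K$ be the constant which is assumed to be finite. Fix $N$ and put
\[
R_\psi(x)=\prod_{j=1}^N\frac{1+\cos(n_jx-\psi_j)}2,\qquad\Theta(\psi)=\max_xR_\psi(x),\qquad\psi\in\T^N.
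\]
We claim that $\Theta\geq K^{-2}$. If $K=K_\infty(\C)$, this follows from $\|\widetilde R_\psi\|_\infty=1$. If $K=K_p(c_0)$, then \eqref{eq:transf} holds for $E=C(\T)$, because every finite dimensional normed space embeds almost isometrically in $c_0$. Apply it to the $C(\T)$-valued polynomial $\widetilde P(y)=R_{\psi+y}$. We have $\|\widetilde P(y)\|=\Theta(\psi+y)$, while $\|P(x)\|=\Theta(\psi)$ for all $x$. So $K^{-1}\|\Theta\|_p\leq\Theta(\psi)\leq K\|\Theta\|_p$ for every $\psi$, and the claim follows from $\Theta(0)=1$.

Write $|u|_\T$ for the distance from $u$ to $2\pi\Z$. Since $\cos^2(u/2)\leq\exp(-|u|_\T^2/4)$, the least maximizer $x(\psi)\in[0,2\pi]$ of $R_\psi$, which is a Borel function of $\psi$, satisfies
\[
\sum_{j\leq N}|n_jx(\psi)-\psi_j|_\T^2\leq8\log K.
\]
Take $\psi$ uniformly at random and let $D_j=4^{-j}+\E|n_jx(\psi)-\psi_j|_\T^2$. Then $\sum_{j\leq N}D_j\leq1+8\log K$.

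Fix $l\leq N$. By Markov's inequality, $\sum_{j\leq l}|n_jx(\psi)-\psi_j|_\T^2/D_j\leq2l$ with probability at least $1/2$. Choose a $(2^ln_l)^{-1}$-net in $\T$ with at most $2^{l+2}n_l$ points. Moving $x(\psi)$ to the nearest point of the net changes $n_jx(\psi)$ by at most $2^{-l}\leq\sqrt{D_j}$ for $j\leq l$. So with probability at least $1/2$ some point $x$ of the net satisfies
\[
\sum_{j\leq l}|n_jx-\psi_j|_\T^2/D_j\leq6l.
\]
For a fixed $x$ this event has probability at most
\[
e^{6l}\prod_{j\leq l}\int_\T e^{-|u|_\T^2/D_j}\dd m(u)\leq e^{6l}\prod_{j\leq l}\sqrt{D_j}.
\]
The union bound gives $n_l^{-2/l}\leq C(D_1\cdots D_l)^{1/l}$ with an absolute constant $C$. By Carleman's inequality, $\sum_{l\leq N}n_l^{-2/l}\leq Ce(1+8\log K)$ for every $N$.

If $(q_j)$ is nondecreasing, then $n_l\leq n_1q_l^l$. Thus $q_l^{-2}\leq n_1^2n_l^{-2/l}$, and \eqref{eq:schn} follows.
\end{proof}

\section{The theorem under Hadamard's condition}\label{sec:noise}

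In this section coefficients are scalar and $p\geq1$. For $0\leq\rho\leq1$ the operator $T_\rho$ acts on $\T^N$ as convolution with a probability measure. So if \eqref{eq:noise} holds for some $\rho$ and all polynomials, it holds for all smaller $\rho\geq0$. We begin with the classical Riesz product argument.

\begin{lem}\label{lem:fejer}
If $q_j\geq q\geq3$ for all $j$, then \eqref{eq:noise} holds with $\rho=\cos(\pi/\lfloor q\rfloor)$.
\end{lem}

\begin{proof}
By a theorem of Fej\'er, there is a trigonometric polynomial $\Phi\geq0$ of degree $\lfloor q\rfloor-2$ with $\widehat\Phi(0)=1$ and $\widehat\Phi(\pm1)=\rho$. Let $\Pi(x,y)=\prod_j\Phi(n_jx-y_j)$. There is no relation with all $|k_j|\leq q-1$. Hence $\Pi$ has mean one in $x$ and in $y$ separately, and
\[
\int_\T\Pi(x,y)P(x)\dd m(x)=T_\rho\widetilde P(y),\qquad\int_{\T^N}\Pi(x,y)\widetilde P(y)\dd m(y)=T_\rho P(x).
\]
Both estimates follow from Jensen's inequality.
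\end{proof}

This proves \eqref{eq:noise} with the required $\rho$ when $p=1$, and also when $q$ is bounded in terms of $p$. From now on $p>1$. We shall absorb the sampling error into the decrease of the $L^p$ norm along the heat flow. For a nonzero trigonometric polynomial $f$ of degree at most $d$, put
\[
f_s(x)=\sum_ke^{-sk^2/d^2}\widehat f(k)e^{ikx},\qquad\mathcal E(f)=\frac1{d^2}\int_\T|f|^{p-2}|f'|^2\dd m.
\]
Since $f$ has finitely many zeros and $p>1$, the integral is finite and the functions $|f|^{p-2}f$ and $|f|^{p/2-1}f$ are absolutely continuous. An integration by parts gives
\begin{equation}\label{eq:heat}
-\frac{\mathrm d}{\mathrm ds}\|f_s\|_p^p\geq p\min(1,p-1)\,\mathcal E(f_s).
\end{equation}

\begin{lem}\label{lem:energy}
For $|s|\leq1$, $u\in\T$ and $M\geq C_pd$,
\[
\big|\Av_{M,u}|f|^p-\|f\|_p^p\big|\leq C_p(d/M)^{p+1}\mathcal E(f_s).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:zeros} and \eqref{eq:alias}, it is enough to show that
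\begin{equation}\label{eq:nu}
\nu_f(y/d)\leq C_p\,d\,y^pe^{C_py}\mathcal E(f_s),\qquad y>0.
\end{equation}
Rescale by putting $\varphi(z)=f(z/d)$ and $h(z)=f_s(z/d)$, and let $g(z)=\varphi(z)\overline{\varphi(\bar z)}$. For $a\in\R$ let $Z_a(t)$ be the number of zeros of $g+t^2$ with $|\Re z-a|\leq1$ and $0<\Im z\leq y$, and let
\[
\nu_a=p\int_0^\infty Z_a(t)t^{p-1}\dd t.
\]
The mean of $\nu_a$ over a period $0\leq a\leq2\pi d$ equals $\nu_f(y/d)/(\pi d)$. Fix $a$ with $\nu_a>0$. Write $R=1+y$, let $D(r)$ be the closed disc with centre $a$ and radius $r$, and put
\[
\mu=\max_{D(8R)}|\varphi'|,\qquad\beta=\max_{D(R)}|g''|,\qquad\Lambda=11R\mu.
\]

\emph{Step 1: $\nu_a\leq C_py^p\Lambda^p$.} Suppose that $z$ is counted in $Z_a(t)$. Then $z\in D(R)$ and $\varphi(z)$ is a negative multiple of $\varphi(\bar z)$, so $|\varphi(z)|\leq|\varphi(z)-\varphi(\bar z)|\leq2R\mu$. It follows that
\begin{equation}\label{eq:Lambda}
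|\varphi|\leq\Lambda\quad\text{and}\quad|g|\leq\Lambda^2\quad\text{on }D(8R).
\end{equation}
In particular $t^2\leq\Lambda^2$, and $\beta\leq2\Lambda^2$ by Cauchy's estimate. On the real line $g\geq0$ and $g'$ is real. Taylor's formula at $\Re z$ therefore gives $t^2=-\Re g(z)\leq\beta y^2$.

By Cauchy's estimate again, there is $b\in D(2R)$ with $|g(b)+t^2|\geq\beta/2$. All the zeros counted in $Z_a(t)$ lie within distance $3R$ of $b$. Jensen's formula in the disc with centre $b$ and radius $6R$ gives $Z_a(t)\leq\log_2(4\Lambda^2/\beta)$. Hence
\[
\nu_a\leq y^p\beta^{p/2}\log_2(4\Lambda^2/\beta)\leq C_py^p\Lambda^p.
\]

\emph{Step 2: a bound for $\Lambda$.} Let $w(v)=\frac32(1+|v|)^{-4}$, which is a probability density on $\R$, and put
\[
\delta(v)=|h(a+v)-h(a)|,\qquad I=\int_\R\delta(v)w(v)\dd v.
\]
Fix a smooth $\chi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Let $\kappa$ be the function with Fourier transform $e^{s\xi^2}\chi(\xi)$. It is entire, has integral one, and satisfies $|\kappa(\zeta)|+|\kappa'(\zeta)|\leq C(1+|\zeta|)^{-4}e^{2|\Im\zeta|}$, uniformly for $|s|\leq1$. The frequencies of $h$ lie in $[-1,1]$, so
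\[
\varphi(z)-h(a)=\int_\R\big(h(a+v)-h(a)\big)\kappa(z-a-v)\dd v,\qquad z\in\C.
\]
This gives $\mu+|\varphi(a)-h(a)|\leq Ce^{Cy}I$. In view of \eqref{eq:Lambda},
\begin{equation}\label{eq:I}
\Lambda+|h(a)|\leq Ce^{Cy}I.
\end{equation}

Let $\Psi=|h|^{p/2-1}h$. We use the elementary inequality
\[
|\Psi(a+v)-\Psi(a)|^2\geq c_p\big(|h(a)|+\delta(v)\big)^{p-2}\delta(v)^2.
\]
On the set $\Omega=\{\delta\geq I/2\}$, the right hand side is at least $c_pe^{-C_py}\delta(v)^p$, by \eqref{eq:I}. Moreover $\int_\Omega\delta w\geq I/2$, so $\int_\Omega\delta^pw\geq(I/2)^p$. Combining this with Step 1 and \eqref{eq:I}, we obtain
\[
\nu_a\leq C_py^pe^{C_py}\int_\R|\Psi(a+v)-\Psi(a)|^2w(v)\dd v.
\]
This is trivially true when $\nu_a=0$ as well. The mean over $a$ of $|\Psi(a+v)-\Psi(a)|^2$ is at most $v^2$ times the mean of $|\Psi'|^2$, hence at most $C_pv^2\mathcal E(f_s)$. Since $\int v^2w(v)\dd v<\infty$, averaging over $a$ gives \eqref{eq:nu}.
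\end{proof}

\begin{cor}\label{cor:heat}
If $M\geq C_pd$ and $C_p(d/M)^{p+1}\leq\eta\leq1$, then for every $u\in\T$,
\[
\|f_\eta\|_p^p\leq\Av_{M,u}|f|^p\quad\text{and}\quad\Av_{M,u}|f_\eta|^p\leq\|f\|_p^p.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:energy} to $f$ and to $f_\eta$. Both sampling errors are at most $C_p(d/M)^{p+1}\mathcal E(f_s)$ for every $s\in[0,\eta]$. Average over $s$ and use \eqref{eq:heat}. If the constant in the assumption on $\eta$ is large enough, both errors are at most $\|f\|_p^p-\|f_\eta\|_p^p$, which gives the two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noise}]
In proving \eqref{eq:noise} we may assume that $p>1$ and that $q$ is large in terms of $p$. Then Corollary \ref{cor:heat} applies with $d=2n_j$, $M=n_{j+1}$ and $\eta=C_pq^{-p-1}$, for every $j$. Let $U_j$ multiply the coefficient $v_\e$ by $e^{-\eta B_j(\e)}$, where
\[
B_j(\xi)=\Big(\sum_{i\leq j}\frac{\xi_in_i}{2n_j}\Big)^2,\qquad\xi\in\R^N.
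\]
In the notation of \eqref{eq:step}, $U_j$ replaces $F_y$ by $(F_y)_\eta$. Therefore
\[
\|U_jQ\|_{(j)}\leq\|Q\|_{(j+1)},\qquad\|U_jQ\|_{(j+1)}\leq\|Q\|_{(j)}.
\]
The operators $U_j$ commute, so their product $U=U_1\cdots U_{N-1}$ satisfies
\[
\|UQ\|_{(1)}\leq\|Q\|_{(N)},\qquad\|UQ\|_{(N)}\leq\|Q\|_{(1)}.
\]
As $n_i/n_j\leq3^{i-j}$, Young's convolution inequality gives $\sum_jB_j(\xi)\leq|\xi|^2$. Thus the multiplier $U'$ with symbol $\exp(-\eta(|\xi|^2-\sum_{j<N}B_j(\xi)))$ is convolution with a Gaussian probability measure on $\T^N$, and it does not increase $\|\cdot\|_{(1)}$. For $\rho=e^{-\eta}$ we have $T_\rho=UU'=U'U$, because $|\e|^2=\sum|\e_j|$. Hence
\[
\|T_\rho Q\|_{(1)}\leq\|UQ\|_{(1)}\leq\|Q\|_{(N)},\qquad\|T_\rho Q\|_{(N)}\leq\|U'Q\|_{(1)}\leq\|Q\|_{(1)},
\]
which is \eqref{eq:noise}.

For the last assertion, let $p\geq1$, take $N=2$ and suppose that $\|\widetilde P\|_p=1$. The nine coefficients have modulus at most one, so $\|T_\rho\widetilde P-\widetilde P\|_\infty\leq18(1-\rho)$. The first inequality in \eqref{eq:noise} then implies $\|P\|_p\geq1-18(1-\rho)$, and the second implies $\|P\|_p\leq1+18(1-\rho)$. Test these on the polynomials $P_-$ and $P_+$ given by Lemma \ref{lem:rel} for the relation $qn_1-n_2=0$. In both cases we obtain $1-\rho\geq c_pq^{-p-1}$.
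\end{proof}

\end{document}
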